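# Distinct Shortest Walks for RPQs with Optimal Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two vertices of a multi-labeled graph database $\mathcal D$ and a nondeterministic automaton $\mathcal A$, the Distinct Shortest Walks problem asks for every shortest walk between them that matches $\mathcal A$, each exactly once. David, Francis and Marsault solved it with preprocessing $O(|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda\times|\mathcal A|)$, where $\lambda$ is the length of these walks.

We remove the automaton from the delay. A Las Vegas algorithm reaches the optimal delay $O(\lambda)$ after a preprocessing that is linear in $\mathcal D$ and polynomial in $\mathcal A$. If the preprocessing is kept at $O(|\mathcal D|\times|\mathcal A|)$, the delay starts at the earlier bound and falls to $O(\lambda)$ during the enumeration. We also give a deterministic trade-off between preprocessing and delay. Under the $k$-Cycle Hypothesis, delay $O(\lambda)$ from the first answer on requires a preprocessing that is at least almost quadratic in $\mathcal A$.

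## 1 Introduction

A regular path query (RPQ) selects the walks of a graph database whose labels spell a word of a regular language. Under the all-shortest-walks semantics, offered by languages such as GQL, the system returns all selected walks of minimal length between two vertices. The automaton may be nondeterministic and an edge may have several labels. One walk can therefore have exponentially many accepting runs, yet it must be returned only once.

> **Distinct Shortest Walks**
> **Inputs:** A database $\mathcal D$ and two of its vertices $s,t$.
> **Query:** A nondeterministic automaton $\mathcal A$ with state set $Q$.
> **Output:** Each shortest walk from $s$ to $t$ matching $\mathcal A$, exactly once.

We call these walks *answers* and write $\lambda$ for their length. Martens and Trautner [15] obtained polynomial delay. The best published bound that we know of is the following.

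**Theorem 1** (David, Francis and Marsault [9]). *Distinct Shortest Walks has an algorithm with preprocessing $O(|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda\times|\mathcal A|)$.*

Writing an answer takes $\lambda$ steps, so the best possible delay is $O(\lambda)$. It is attained when the database is single-labeled and the automaton is unambiguous [14]. In general, determinization attains it at an exponential cost. The known way to avoid determinization for document spanners also leaves a polynomial in the automaton in the delay [3].

The work closest to ours in technique is that of Bringmann, Fischer and Wang [5]. They use rectangular and output-sensitive matrix multiplication to enumerate the projections of a fixed tree pattern, with polylogarithmic delay and a preprocessing of high degree in the data. In our problem the automaton and $\lambda$ are not fixed, and the preprocessing must stay linear in the data.

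**Contributions.** Our main result is that nondeterminism need not affect the delay.

**Theorem 2.** *There is an absolute constant $c$ such that Distinct Shortest Walks can be enumerated with preprocessing $O(|\mathcal D|\times|\mathcal A|^c)$ and delay $O(\lambda)$. The preprocessing is randomized. The output is always correct, and the time bounds hold for the whole run with probability at least $1-2^{-|Q|}/|\mathcal D|$.*

The constant $c$ is very large. A simple deterministic version of the algorithm gives the following trade-off. The case $\tau=1$ is Theorem 1, and $\tau=|\mathcal A|$ gives delay $O(\lambda+|Q|)$.

**Theorem 3.** *Given any integer $\tau\ge1$, the answers can be enumerated deterministically, in lexicographic order, with preprocessing $O(\tau\times|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda+|Q|+\lambda|\mathcal A|/\tau)$.*

The additional preprocessing can be spread over the enumeration, so that neither time bound of Theorem 1 is lost.

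**Theorem 4.** *Distinct Shortest Walks can be enumerated with preprocessing $O(|\mathcal D|\times|\mathcal A|)$ so that the delay before the $i$-th answer is*
$$O\Big(\lambda+|Q|+|\mathcal A|\times\min\big\{\lambda,\sqrt{\lambda|\mathcal D|/i}\,\big\}\Big),$$
*and is $O(\lambda)$ for all $i>|\mathcal D|\times|\mathcal A|^c$. The guarantee is as in Theorem 2. Without the last claim, the algorithm is deterministic.*

One would like to combine the preprocessing of Theorem 1 with the delay of Theorem 2. Theorem 13 shows that this would refute the $k$-Cycle Hypothesis, as would any delay $\lambda^{O(1)}|\mathcal A|^{1-\varepsilon}$ with that preprocessing.

Like [9], we traverse a tree of partial answers while maintaining a set of states. We only do so while many answers remain below the current node, because these answers pay for the simulation of $\mathcal A$. Further down, the answers form a union of precomputed lists. We postpone these unions and compute many of them together by matrix multiplication. Heavy/light distinctions of this kind are familiar for conjunctive queries [5, 10].

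**Outline.** Section 2 fixes the setting. Section 3 describes the algorithm, and Section 4 proves Theorems 2 and 3. Section 5 proves Theorem 4 and treats regular expressions. Section 6 gives the lower bounds. The appendix proves the lemma on matrix products that we use.

## 2 Preliminaries

### 2.1 Databases, automata and walks

A *database* $\mathcal D$ is a directed multigraph $(V,E)$ in which each edge $e$ has a set of labels $\mathrm{lbl}(e)\subseteq\Sigma$. Its size counts vertices, edges and label occurrences. An *automaton* $\mathcal A=(\Sigma,Q,\Delta,I,F)$ is given by its list of transitions and has size $|\Sigma|+|Q|+|\Delta|$. We write $n=|Q|$.

A walk $e_1\cdots e_\ell$ *matches* $\mathcal A$ if $\mathcal A$ accepts some word $a_1\cdots a_\ell$ with $a_i\in\mathrm{lbl}(e_i)$. We number the edges and treat walks as words over $E$, ordered lexicographically.

We work on a RAM with words of $\Theta(\log(|\mathcal D|+|\mathcal A|))$ bits and the usual arithmetic operations. Logarithms are in base 2.

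### 2.2 Buffering

A procedure is *$(d,B)$-steady* if every interval of its execution in which it produces $j$ answers lasts at most $(j+B)d$ steps. The next lemma is the standard buffering argument; see for instance [7].

**Lemma 5.** *A $(d,B)$-steady procedure with $d\ge\lambda$ and $B\ge1$ yields an enumeration in the same order with preprocessing $O(Bd)$, delay $O(d)$ and additional memory $O(B\lambda)$.*

*Proof.* Send the answers to a queue of capacity $B+1$. First run the procedure until the queue is full or the procedure halts. This takes at most $(2B+1)d$ steps.

Then proceed in rounds. In each round, output one answer and run the procedure for $d$ steps, stopping early if it halts or fills the queue. Suppose that $j$ rounds have passed since the queue was last full and that the procedure has not halted. It has run for $jd$ steps in these rounds, so it has produced at least $j-B$ answers. Hence the queue is nonempty. ∎

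### 2.3 Thin matrix products

Coppersmith's algorithm multiplies an $N\times n$ matrix by an $n\times N$ matrix in $N^2\,\mathrm{polylog}\,N$ operations when $n$ is a small power of $N$ [8, 20]. The number of multiplications alone is studied in [21]. We must count all operations and cannot afford a logarithmic factor, but any polynomial relation between $N$ and $n$ will do. Appendix A proves the version that we need.

**Lemma 6.** *Given $n\ge2$, one can compute in time $n^{O(1)}$ an integer $N=n^{O(1)}$ and a straight-line program that multiplies an $N\times n$ integer matrix by an $n\times N$ integer matrix. The program uses integer constants and $O(N^2)$ additions, subtractions and multiplications.*

Our products have nonnegative entries bounded by $n^{O(1)}$. We run the program modulo a larger power of two, so each operation takes constant time.

## 3 The algorithm

The preprocessing consists of Annotate and Collect. They are followed by Merge for Theorem 3, and by Explore and Serve for Theorem 2.

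### 3.1 Annotate

This step is essentially the preprocessing of [9]. The product graph has the *nodes* $V\times Q$. It has one *arc* labeled $e$ from $(u,p)$ to $(v,q)$ whenever $e$ goes from $u$ to $v$ and $(p,a,q)\in\Delta$ for some $a\in\mathrm{lbl}(e)$. Each edge labels at most $\min(|\Delta|,n^2)$ arcs.

A breadth-first search gives each node its *level*, which is its distance from $\{s\}\times I$. The least level in $\{t\}\times F$ is $\lambda$, so $\lambda<n|V|$. The search settles the cases where there is no answer or $\lambda=0$, and we exclude them from now on.

A backward search then keeps only the nodes and arcs on paths of length $\lambda$ from $\{s\}\times I$ to $\{t\}\times F$. Call the result $G$. Its arcs go from one level to the next, and the answers are the labels of its paths from level $0$ to level $\lambda$. All this takes time $O(|\mathcal D||\mathcal A|)$.

A *cell* consists of the nodes of $G$ with a given vertex and level, so it has at most $n$ nodes. For a node $x$, let $R(x)$ be the set of labels of paths from $x$ to level $\lambda$, and let
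$$R(x,e)=\{z: ez\in R(x)\}=\bigcup_{x\xrightarrow{e}y}R(y).$$

A *prefix* always means a prefix of an answer. For a prefix $w$, let $S(w)$ be the set of nodes reached from level $0$ by reading $w$. It lies in a single cell. The answers that begin with $w$ are the words $wz$ with $z\in\bigcup_{x\in S(w)}R(x)$. We write $T_w$ for their number.

### 3.2 Collect

Fix an integer $K\ge2$. Let $M(x)$ and $M(x,e)$ list the $K$ least words of $R(x)$ and $R(x,e)$, or all their words if there are fewer.

**Lemma 7.** *All nonempty lists $M(x,e)$ can be computed, sorted and arranged by increasing $e$, in time $O(K|\mathcal D||\mathcal A|)$. Each of their words can be written in time $O(\lambda)$. For $x,x'$ in the same cell, words of $M(x,e)$ and $M(x',e)$ can be compared in time $O(1)$.*

*Proof.* Each cell $C$ stores one record per word of $\bigcup_{x\in C}M(x)$, in increasing order. A record contains its rank, its first edge, a pointer to the record of the rest of the word, and the list of its *owners*. The owners are the nodes $x\in C$ for which the word is in $M(x)$. The cell of level $\lambda$ stores only the empty word.

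Process the other cells by decreasing level. For a cell $C$, consider in increasing order the edges $e$ that label an arc leaving $C$. All such arcs with label $e$ enter the same cell $C'$. Scan the records $z$ of $C'$ in order. For each owner $y$ of $z$ and each arc $x\xrightarrow{e}y$, offer $z$ to $M(x,e)$ and $ez$ to $M(x)$. A list accepts an offer unless it has $K$ words or already ends with the offered word. The record of $ez$ is created when it is first accepted.

Every list receives its offers in nondecreasing order. If $z$ is among the $K$ least words of $R(x,e)$, then it belongs to $M(y)$ for every $e$-successor $y$ of $x$ with $z\in R(y)$. So it is offered, and $M(x,e)$ is correct. If $ez$ is among the $K$ least words of $R(x)$, then $z\in M(x,e)$, so $M(x)$ is correct as well.

Each arc causes at most $K$ offers to each of two lists. For a fixed edge $e$, the cells $C'$ that are scanned have at most $n$ nodes in total, hence at most $Kn$ records. This gives the time bound. Words are compared by their ranks and written by following pointers. ∎

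A pair $(x,e)$ is *full* if $M(x,e)$ has $K$ words. The empty prefix is *heavy*, and a prefix $we$ is *heavy* if $(x,e)$ is full for some $x\in S(w)$.

**Lemma 8.**

1. *Heavy prefixes have length less than $\lambda$, and their prefixes are heavy.*
2. *If $w$ is heavy and nonempty, then $T_w\ge K$.*
3. *If a prefix $we$ is not heavy, the answers that begin with it are the words $wez$ with $z\in\bigcup_{x\in S(w)}M(x,e)$.*

*Proof.* At level $\lambda-1$, each $R(x,e)$ has at most one word. If $x'\xrightarrow{e'}x$ is an arc, then $|R(x',e')|\ge|R(x,e)|$. These facts give item 1. Item 2 follows from the definition. Item 3 holds because $M(x,e)=R(x,e)$ when $(x,e)$ is not full. ∎

### 3.3 Merge

The simple enumeration starts from the empty prefix. Each call receives the set $S(w)$, and $w$ is kept on a stack.

```
Merge(w)
  for each edge e labeling an arc out of S(w), in increasing order
    if (x,e) is full for some x in S(w)
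      compute S(we) and call Merge(we)
    else
      for each z in the union of the M(x,e), x in S(w), in order
        produce w·e·z
```

Both loops merge at most $|S(w)|$ sorted lists. They find the least head and advance every list with that head, which costs $O(|S(w)|)$ per iteration. By Lemma 8, every answer is produced once, in lexicographic order.

### 3.4 Explore

To avoid paying $n$ for each element of a union, we cut the unions into pieces of a fixed shape. Sections 3.4 and 3.5 assume that $\lambda<n$ and that $n$ exceeds a suitable constant. With $N$ from Lemma 6, put
$$k_0=Nn^7,\qquad b=n^2k_0,\qquad K=nb.$$
For each node $x$, precompute the sorted list of edges $e$ with $(x,e)$ full, and the sorted lists
$$Y(x)=\{ez:(x,e)\text{ is not full},\ z\in M(x,e)\},$$
$$U(x)=\bigcup\{Y(x'):x'\text{ is in the cell of }x,\ |Y(x')|\le|Y(x)|\}.$$
Note that $|U(x)|\le n|Y(x)|$.

Cut $U(x)$ into *blocks* of $b$ consecutive words; the last may be shorter. Each block has an $n\times b$ matrix, padded with zeros. The entry for a node $x'$ of the cell and a word of the block is $1$ if the word is in $Y(x')$, and $0$ otherwise. Since $\sum_x|Y(x)|\le nK|E|$, all this takes time and space $|\mathcal D|n^{O(1)}$.

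A *request* consists of a prefix $w$, the set $S(w)$ and a block. Its *vector* $v\in\{0,\dots,n\}^b$ is the sum of the rows of the block's matrix indexed by $S(w)$. *Serving* the request means producing $wz$ for each word $z$ whose entry in $v$ is nonzero.

The procedure Explore$(w)$, first called on the empty prefix, works as follows.

1. Merge the lists of full edges to get the sorted list $H$ of edges $e$ such that $we$ is heavy.
2. Choose $x\in S(w)$ with $|Y(x)|$ maximal, and scan the blocks of $U(x)$ together with $H$. For a block, let $e^-$ and $e^+$ be the first edges of its first and last words.
   - If $H$ does not meet the interval $[e^-,e^+]$, issue a request for the block.
   - If $H$ meets it and $e^-=e^+$, skip the block.
   - Otherwise compute the vector directly, in time $O(nb)$. Produce $wz$ for each word $z$ that has a nonzero entry and whose first edge is not in $H$.
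3. For each $e\in H$, compute $S(we)$ and call Explore$(we)$.

**Lemma 9.** *If every request is served once, then every answer is produced exactly once. The call on $w$ scans at most $nT_w/b+1$ blocks and computes at most $2|H|$ vectors directly.*

*Proof.* The list $U(x)$ contains $Y(x')$ for all $x'\in S(w)$. So the call and its requests produce, once each, the words $wz$ where $z\in\bigcup_{x'\in S(w)}Y(x')$ does not begin with an edge of $H$. By Lemma 8, these are the answers whose longest heavy prefix is $w$.

The number of blocks is bounded using $|U(x)|\le n|Y(x)|\le nT_w$. Finally, the intervals $(e^-,e^+]$ of distinct blocks are disjoint, and so are the intervals $[e^-,e^+)$. Thus each edge of $H$ causes at most two direct computations. ∎

### 3.5 Serve

We want to serve a request with $j$ answers in time $O(k_0+j)$, not counting the time to write them. Divide the $b$ columns into $k_0$ *groups* of $n^2$ columns.

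If $|\mathcal D|\ge2^{2n^3}$, this is easy. Store the submatrix of each group as an $n^3$-bit integer. For each possible submatrix and each set of rows, tabulate the columns with a nonzero sum. The table takes time $|\mathcal D|n^{O(1)}$ to build, and a request is served at once with one lookup per group.

Now assume $|\mathcal D|<2^{2n^3}$. We use invertible Bloom lookup tables [13] with Ganguly's singleton test [12], and apply them to a matrix product in the spirit of [16].

The *capacities* are $k_0,2k_0,4k_0,\dots$, up to the first one that is at least $b$. For each capacity $k$, the preprocessing draws three independent uniform maps from the columns $\{1,\dots,b\}$ to $16k$ buckets. Each map has its own buckets. The *$k$-sketch* of a vector $v$ consists of the sum of $v$ over each group and, for each bucket, the sums over its columns
$$\mu_0=\sum v_i,\qquad \mu_1=\sum i\,v_i,\qquad \mu_2=\sum i^2v_i.$$
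It is linear in $v$ and has $O(k)$ entries, each at most $nb^3$. We precompute all sketches of all rows of all blocks.

Since $v$ is nonnegative, the equality case of the Cauchy–Schwarz inequality shows that a bucket has exactly one nonzero column if and only if $\mu_0>0$ and $\mu_0\mu_2=\mu_1^2$. That column is $\mu_1/\mu_0$ and its value is $\mu_0$.

An *attempt* at capacity $k$ repeatedly finds such a bucket, records the column, and subtracts the column's contribution from the sketch. A subtraction changes three buckets and one group, and it empties a bucket. With a work list, this takes time $O(k)$.

When no such bucket is left, the attempt *fails* if at least $n^4$ groups still have a nonzero sum. Otherwise it computes $v$ directly on these groups, in time $O(n^7)$. On all other groups, the recorded columns are exactly the nonzero ones, so the request can be served. A failed attempt produces nothing, and a successful one is always correct.

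Requests wait in one queue per block and capacity, and they enter at capacity $k_0$. After an insertion, we inspect the queues of that block by increasing capacity. If the queue of capacity $k$ has at least $N$ requests, we remove $N$ of them. Their sketches form the product of an $N\times n$ zero-one matrix with the $n\times O(k)$ matrix of row sketches. By Lemma 6 this costs $O(Nk)$, that is, $O(k)$ per request.

We then make the $N$ attempts. A failed request moves to the next capacity, or is served directly if there is none. When Explore ends, all remaining requests are served directly. Every request is thus served once, and no queue ever holds $2N$ requests.

**Lemma 10.** *With probability at least $1-2^{-n}/|\mathcal D|$, the following holds for all blocks, sets of rows and capacities $k$. If the vector has at most $k$ nonzero entries, then the attempt at capacity $k$ succeeds.*

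*Proof.* Fix such a vector. After a failed attempt, some $u\ge n^4$ nonzero columns remain, none of which is alone among them in any bucket.

Fix a set of $u$ columns and one of the maps, and reveal their buckets one by one. If no column ends up alone, at least $u/2$ of them fall into a bucket that is already used. This has probability at most $2^u(u/16k)^{u/2}$. So the probability that some set of $u$ nonzero columns has this property for all three maps is at most
$$\Big(\frac{3k}{u}\Big)^{u}\,8^u\Big(\frac{u}{16k}\Big)^{3u/2}\le\Big(\frac38\Big)^u\le2^{-u}.$$
Hence the attempt fails with probability at most $2^{1-n^4}$.

There are $|\mathcal D|2^nn^{O(1)}$ choices of block, rows and capacity. As $|\mathcal D|<2^{2n^3}$ and $n$ is large, the union bound gives the claim. ∎

When the event of Lemma 10 holds, the costs of the attempts on one request form a geometric series. A request with $j$ answers then costs $O(k_0+j)$ over all its attempts.

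## 4 Complexity analysis

### 4.1 Time complexity of Merge

Let $\Lambda=|\mathcal A|\times\min(\lambda,|\mathcal D|)$.

**Lemma 11.** *Merge is $(d,K)$-steady for some $d=O(\lambda+n+\Lambda/K)$.*

*Proof.* The iterations that make no recursive call cost $O(\lambda+n)$ per answer. Charge every other iteration to the call that it makes, and charge each call for its own initialization and termination.

The call on $we$ is charged a constant times $|S(w)|+|S(we)|$ plus the number of arcs labeled $e$ out of $S(w)$. This is $O(|\mathcal A|)$. The calls on one branch of the recursion concern different levels of $G$, so their total charge is also $O(|\mathcal D||\mathcal A|)$. A branch is therefore charged $O(\Lambda)$.

Consider an interval in which $j$ answers are produced. The calls that are on the stack at some time in this interval form a tree. All its leaves, except at most two, are calls on nonempty prefixes that start and end within the interval. Each of these produces at least $K$ answers. The tree is thus a union of at most $j/K+2$ branches, and the interval lasts
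$$O\big((j+1)(\lambda+n)+(j/K+2)\Lambda\big)$$
steps. ∎

*Proof of Theorem 3.* Take $K=\tau+1$ and apply Lemmas 5, 7 and 11. The delay is $O(\lambda+n+\Lambda/\tau)$. Since $\lambda<n|V|$, filling the buffer takes time $O(\tau\lambda+\tau n+\Lambda)=O(\tau|\mathcal D||\mathcal A|)$. ∎

### 4.2 Time complexity of Explore and Serve

**Lemma 12.** *Suppose that $|\mathcal D|\ge2^{2n^3}$ or that the event of Lemma 10 holds. Then Explore together with Serve is $(d,B)$-steady for some $d=O(\lambda)$ and $B=|\mathcal D|n^{O(1)}$.*

*Proof.* Charge $O(\lambda)$ to each answer, for recovering and writing it. Charge the call on $w$ for its other work and for the term $O(k_0)$ of each of its requests. Copying $w$ and $S(w)$ into a request takes time $O(n)$, which this term covers. By Lemma 9, the charge is
$$O\big((nT_w/b+1)\,k_0+nb\,|H|\big).$$
Lemma 8 gives $nb|H|=K|H|\le T_w$, and $k_0\le T_w$ if $w$ is nonempty. So a call other than the first is charged $O(T_w)$.

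The following quantities are all bounded by some $P=|\mathcal D|n^{O(1)}$:

- the whole cost of one call and its requests, excluding recursive calls;
- the number of answers in the requests pending at any one time;
- the cost of finishing these pending requests, even if they are served directly.

Consider an interval in which $j$ answers are produced. At most $2\lambda$ calls are on the stack at one of its ends. These calls, the first call, the requests pending at the start, and the final emptying of the queues cost $O(\lambda P)$ in total.

Every other call that works during the interval starts and ends within it. Each answer below such a call is either produced in the interval or pending at its end. So the values $T_w$ of these calls add up to at most $j+P$ at each of the $\lambda$ depths. The interval therefore lasts $O(\lambda(j+P))$ steps. ∎

*Proof of Theorem 2.* If $\lambda\ge n$ or $n$ is below the constant of Section 3.4, use Theorem 3 with $\tau=|\mathcal A|$. Otherwise, all structures of Section 3 are built in time $|\mathcal D||\mathcal A|^{O(1)}$. Correctness follows from Lemma 9, and the time bounds from Lemmas 5, 10 and 12. If the random choices are bad and the buffer runs empty, we wait for the next answer, which affects only the delay. ∎

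### 4.3 Memory usage

Besides the precomputed structures, the algorithms keep a stack of depth at most $\lambda$, the bounded queues of Serve, and the buffer. Their memory is $O(\tau|\mathcal D||\mathcal A|)$ for Theorem 3 and $O(|\mathcal D||\mathcal A|^c)$ for Theorem 2, however many answers there are.

## 5 Extensions

### 5.1 Keeping the original preprocessing time

*Proof of Theorem 4.* Let $h=\lceil|\mathcal D|/\lambda\rceil$. Then $h\Lambda\ge|\mathcal D||\mathcal A|$ and $\Lambda\sqrt h=O(|\mathcal A|\sqrt{\lambda|\mathcal D|})$.

We proceed in phases $k=0,1,\dots$. Phase $k$ ends with answer number $4^{k+1}h$, so it has at least $3\cdot4^kh$ outputs unless the enumeration ends. It uses the algorithm of Theorem 3 with $\tau=2^k$, whose delay is $O(d_k)$ for $d_k=\lambda+n+\Lambda/2^k$.

Meanwhile, we start the algorithm with $\tau=2^{k+1}$ in the background and discard its first $4^{k+1}h$ answers. This costs
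$$O(2^k|\mathcal D||\mathcal A|+4^khd_k)=O(4^khd_k),$$
which is $O(d_k)$ per output of the phase. Both algorithms use the same order, so the second can take over when the phase ends. We stop switching once $2^k\ge|\mathcal A|$, when the delay is $O(\lambda+n)$. Until then, the $i$-th answer belongs to a phase with $2^k\ge\max(1,\frac12\sqrt{i/h})$. This proves the first bound.

For the second, assume $c\ge2$ and let $P=|\mathcal D||\mathcal A|^c$. We do two more jobs in the background during the first $P$ outputs.

First, we find the $P$-th answer $z$ in lexicographic order, using Theorem 3 with $\tau=|\mathcal A|$. If it does not exist, nothing more is needed.

Second, consider the algorithm of Theorem 2, modified to discard all answers that are at most $z$. It discards only $P$ answers, so it is $(O(\lambda),O(P))$-steady. We perform the preprocessing of Lemma 5 for it.

These jobs cost $O(P(\lambda+n))$ in total. After the $P$-th output, we switch to the modified algorithm. ∎

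### 5.2 Regular expressions

A regular expression, or an automaton with $\varepsilon$-transitions, can be converted in polynomial time into an automaton without them. Theorem 2 therefore holds for such queries too, with a larger $c$ and the same delay $O(\lambda)$.

## 6 Lower bounds

The *$k$-Cycle Hypothesis* [4] states that for every $\varepsilon>0$ there is a $k$ such that no algorithm, even randomized, detects $k$-cycles in directed graphs with $\mu$ edges in time $O(\mu^{2-\varepsilon})$.

The *combinatorial BMM conjecture* states that Boolean matrix multiplication, or equivalently triangle detection [19], has no truly subcubic combinatorial algorithm. "Combinatorial" is an informal term that excludes fast matrix multiplication. We state our results as implications, and all three reductions are combinatorial.

**Theorem 13.** *Fix $a\ge1$, $\theta\ge0$ and $\varepsilon>0$ with $\theta+\varepsilon\le1$. Suppose that Distinct Shortest Walks has an algorithm with preprocessing $O(|\mathcal D|^a|\mathcal A|^{1+\theta})$ and delay $O(\lambda^a|\mathcal A|^{1-\theta-\varepsilon})$ on single-labeled databases over $\{0,1\}$. Then:*

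1. *For every $k$, directed $k$-cycles can be detected in time $\widetilde O(\mu^{2-\varepsilon/2})$.*
2. *If $\theta+\varepsilon\le1/2$, triangles in graphs with $\nu$ vertices can be detected in time $\widetilde O(\nu^{3-\varepsilon})$.*

*Moreover, preprocessing $O(|\mathcal D||\mathcal A|^a)$ and delay $O(\lambda^a|\mathcal A|^{1-\varepsilon})$ on general databases give Boolean multiplication of $\nu\times\nu$ matrices in time $O(\nu^{3-\varepsilon/(a+1)})$.*

*Proof.* Remove isolated vertices. By color-coding [2], it suffices to treat $O(\log\mu)$ graphs with layers $V_0,\dots,V_k$, where $V_k$ is a copy of $V_0$. In each, we must decide whether some vertex of $V_0$ reaches its copy.

Split $V_0$ into parts of at most $2^\ell$ vertices, with $\ell=\lceil(\theta+\varepsilon/2)\log\mu\rceil$. For one part, give its vertices $\ell$-bit names. Build an automaton of size $O(\mu)$ as follows. A binary tree reads a name and leads to that vertex of $V_0$. The edges of the layered graph read $0$. A reversed binary tree leads from the copy of each vertex of the part to the final state, reading its name.

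The database is a chain of $2\ell+k$ steps, each with two parallel edges labeled $0$ and $1$. The answers correspond to the pairs $(x,y)$ in the part such that $x$ reaches the copy of $y$. There are at most $4^\ell$ of them. After checking by a graph search that there is one, we list them in time
$$\widetilde O(\mu^{1+\theta}+4^\ell\mu^{1-\theta-\varepsilon})=\widetilde O(\mu^{1+\theta}).$$
There are $O(\mu/2^\ell)$ parts, which gives item 1. For item 2, take $k=3$ and use $\mu=\nu^2$ as the bound on the number of edges. There are then $O(\nu/2^\ell)$ parts.

For the last claim, consider a $\nu\times p$ matrix and a $p\times\nu$ matrix, with $p=\lceil\nu^{1/(a+1)}\rceil$. Create an edge $s\to u$ for each row of the first and an edge $u\to t$ for each column of the second. Label each edge with the positions of the ones in its row or column. Let $\mathcal A$, of size $O(p)$, accept the words $ii$ for $1\le i\le p$. The answers are the ones of the product, and are listed in time $O(\nu p^{a+1}+\nu^2p^{1-\varepsilon})$. A square product is the union of $\lceil\nu/p\rceil$ such products. ∎

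Under the $k$-Cycle Hypothesis, the exponent $c$ of Theorem 2 must therefore be at least 2. Under the combinatorial BMM conjecture, no combinatorial algorithm improves the exponent of $|\mathcal A|$ in the delay of Theorem 3 when $\tau=|\mathcal A|^\theta$ with $\theta<1/2$. Nor can such an algorithm replace the term $|Q|$ by $|Q|^{1-\varepsilon}$. This explains why Theorem 2 uses matrix multiplication.

## 7 Perspectives

The delay of Theorem 2 is optimal when answers are written in full, but two questions remain open. The first is whether randomness is necessary. We use it only to choose the maps of Section 3.5.

The second is the best exponent $c$. We have a conditional lower bound of 2, and Theorem 3 achieves $c=2$ when $\lambda\ge|Q|$. For shorter walks our exponent is far larger, and only the deterministic version is a candidate for implementation.

## Appendix A: Proof of Lemma 6

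We start from Schönhage's identity [17], following Coppersmith [8] and Alman and Vassilevska Williams [1]. From [1] we take the idea of splitting a tensor power into a part of small rank and a part with few distinct products. We evaluate the second part by a halving recursion with expanders, inspired by Spielman's codes [18].

Notation other than $n$ and $N$ is local to this appendix, and $[r]=\{1,\dots,r\}$. We use one external result.

**Fact** (lossless expanders [6]). *There are constants $d$ and $\gamma>0$ with the following property. For every large enough $W$, one can build in time $W^{O(1)}$ a bipartite multigraph with $W$ left vertices of degree $d$ and at most $W/8$ right vertices, in which every set $F$ of at most $\gamma W$ left vertices has at least $3d|F|/4$ neighbors.*

In particular, every nonempty such $F$ has a *unique neighbor*: a right vertex that receives exactly one edge from $F$.

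Fix $\eta=\frac12\min(\gamma,48^{-2})$ and $\rho=2^{-12}$. Fix an integer $r\ge3$ so large that $n_0=(r-1)^2$ satisfies
$$2r^{2(1-\eta)}\le n_0^{1-\eta/2}.\tag{1}$$

### A.1 An identity of constant size

**Lemma 14.** *There are integers $\nu$, $m=\nu^2$ and $m'=\rho m$, a zero-one $m\times m'$ matrix $A$ with $r^2$ ones in each row, and integer linear forms $f_u,g_u,f'_z,g'_z$ with the following property. For every $\nu\times n_0$ matrix $X$, every $n_0\times\nu$ matrix $Y$, and each of the $m$ positions $u$ of their product,*
$$(XY)[u]=f_u(X)g_u(Y)+\sum_{z\in[m']}A[u,z]\,f'_z(X)g'_z(Y).\tag{2}$$

*Proof.* Let $\kappa=64r$, $t=\kappa^2$ and $\nu=\kappa r^{t-1}$. Identify each $i\in[t]$ with a pair $(i_1,i_2)\in[\kappa]^2$. Index the rows of $X$ and the columns of $Y$ by $[\kappa]\times[r]^{t-1}$. The indices $z$ are the pairs $(a,b)\in[r]^t\times[r]^t$, so $m'/m=r^2/t=\rho$.

View a row of $X$ as an $(r-1)\times(r-1)$ array. Extend it to an $r\times r$ array $p$ whose last column is zero and whose columns sum to zero. Likewise, extend a column of $Y$ to an array $q$ whose last row is zero and whose rows sum to zero. Then $\sum_{\alpha,\beta}p_{\alpha\beta}q_{\alpha\beta}$ is the inner product of the row and the column.

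Write $a_{-i}$ for $a$ without its $i$-th coordinate. Let $f'_{(a,b)}$ be the sum over $i\in[t]$ of the entry $(a_i,b_i)$ of the extended row $(i_1,a_{-i})$. Let $g'_{(a,b)}$ be the sum over $i$ of the entry $(a_i,b_i)$ of the extended column $(i_2,b_{-i})$.

A position $u$ is a triple $(i,a_{-i},b_{-i})$; let $p,q$ be its extended row and column. Row $u$ of $A$ selects the $r^2$ pairs $(a,b)$ obtained by varying $(a_i,b_i)=(\alpha,\beta)$. On these pairs, the summands of $f'$ other than the $i$-th do not depend on $\beta$, and those of $g'$ do not depend on $\alpha$. So $f'=p_{\alpha\beta}+x_\alpha$ and $g'=q_{\alpha\beta}+y_\beta$ for some linear forms $x_\alpha,y_\beta$. The zero sums give
$$\sum_{\alpha,\beta}(p_{\alpha\beta}+x_\alpha)(q_{\alpha\beta}+y_\beta)=(XY)[u]+\Big(\sum_\alpha x_\alpha\Big)\Big(\sum_\beta y_\beta\Big).$$
Take $f_u=-\sum_\alpha x_\alpha$ and $g_u=\sum_\beta y_\beta$. ∎

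### A.2 Reducing the inner dimension

We consider arrays whose coordinates range over $[m]$. An array is *compressed along* a set $T$ of coordinates if those coordinates range over $[m']$ instead. This multiplies its size by $\rho^{|T|}$. *Expanding* a coordinate means applying $A$ along it, which costs $O(1)$ operations per resulting entry. Let $A_T$ be the map that expands all coordinates in $T$.

Let $X$ be a $\nu^jN'\times n_0^j$ matrix and $Y$ an $n_0^j\times\nu^jN'$ matrix. View $X$ as a $\nu^j\times n_0^j$ matrix of column vectors of length $N'$, and $Y$ similarly as a matrix of row vectors. The $j$-th tensor power of (2) reads
$$XY=\sum_{T\subseteq[j]}A_Th_T.$$
Here $h_T$ is compressed along $T$. Each of its elements is the $N'\times N'$ outer product of a linear form in the vectors of $X$ and a linear form in those of $Y$.

Call $T$ *dense* if it omits at most $\eta j$ coordinates. At a position $u\in[m]^j$, the sets that are not dense contribute at most $2^jr^{2(1-\eta)j}$ outer products. By (1), their contribution is a product of an $N'\times n_0^{j'}$ matrix and an $n_0^{j'}\times N'$ matrix, where $j'=\lceil(1-\eta/2)j\rceil$. We compute the arrays $h_T$ for dense $T$ and treat these $m^j$ smaller products recursively.

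There are at most $2(2m)^j$ linear forms, each costing $O((\nu n_0)^jN')$ operations. If $N'\ge(4\nu n_0)^j$, this is $O(2^{-j})$ per entry of $XY$. The dense arrays cost at most $2^j\rho^{j/2}\le2^{-j}$ multiplications per entry of $XY$.

Start with $j=\lceil\log n\rceil$, padding the inner dimension with zeros. We may assume that this exceeds $4/\eta$, since the lemma is trivial for bounded $n$. As long as $j>4/\eta$, we have $j'\le(1-\eta/4)j$. Once $j\le4/\eta$, the inner dimension is constant and we multiply directly.

Let $j_1<\dots<j_S$ be the values of $j$ for which the reduction is applied, and let $J$ be their sum. They grow geometrically, so $J=O(\log n)$ and $S=O(\log J)$. Take $N=\nu^JN_0$, where $N_0=2^{O(J)}$ is at least $(4\nu n_0)^J$. One more condition on $N_0$ appears in Section A.4.

The entries of the product are now indexed by $J$ coordinates in $[m]$ and an index in $[N_0]^2$. The coordinates are divided into *zones* $B_1,\dots,B_S$, with $|B_\sigma|=j_\sigma$. After $O(N^2)$ operations, it remains to evaluate $N_0^2$ arrays of the form
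$$\sum_\sigma\ \sum_{T\subseteq B_\sigma,\ |B_\sigma\setminus T|\le\eta j_\sigma}A_Th_T,\tag{3}$$
where the $h_T$ are known. We show how to do this with $O(1)$ operations per entry.

### A.3 An auxiliary hypergraph

Fix a prefix-free binary code for the positive integers in which $\sigma$ has length $D_\sigma=2\lfloor\log\sigma\rfloor+1$, such as Elias's gamma code. Let $\alpha_\sigma$ be the codeword of $\sigma$ followed by $D_\sigma$ zeros. Put $k_\sigma=2\cdot48^{2D_\sigma}$. As $k_\sigma$ is polynomial in $\sigma$ and $j_\sigma$ is exponential in $\sigma$, we have $k_\sigma=O(\sqrt{j_\sigma})$.

We build a 3-uniform hypergraph $\mathcal H$ greedily, in the manner of Erdős and Sachs [11]. Let $g=4D_S+4$ and take $4\cdot97^g$ vertices. As long as possible, add a hyperedge on three vertices of degree less than 48 whose pairwise distances exceed $g$. This creates no cycle of length at most $g$.

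At the end, two balls of radius $g$ cover all vertices of degree less than 48. Each ball has at most $97^g$ vertices, so at least half of the vertices have degree 48. The number $L$ of hyperedges is therefore at least eight times the number of vertices. Also, $L$ is polynomial in $S$.

Fix a hyperedge $w$ as a root, and give two of its vertices the *addresses* $0$ and $1$. Suppose that a vertex $y$ has received, through some hyperedge, an address $\alpha$ of length at most $2D_S$. Every other hyperedge containing $y$ then has *parent* $y$, and its two other vertices receive the addresses $\alpha0$ and $\alpha1$. This is well defined because $\mathcal H$ has no short cycles. At most $48^{\ell-1}$ vertices share an address of length $\ell$, and they are the parents of at most $48^\ell$ hyperedges.

The *region* $R(w,\sigma)$ consists of the hyperedges whose parent's address is a prefix of $\alpha_\sigma$ of length at least $D_\sigma$. It has at most $k_\sigma$ hyperedges. For fixed $w$ the regions are disjoint, because the code is prefix-free.

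A *chain* is a descending path of $D_\sigma+1$ hyperedges in the region, whose parents have addresses of lengths $D_\sigma,\dots,2D_\sigma$. It is determined by its last hyperedge, so there are at most $48^{2D_\sigma}$ chains.

For a function $x$ on the vertices and a hyperedge $f$, write $x(f)=\sum_{y\in f}x(y)$.

**Lemma 15.** *Declare some hyperedges of $R(w,\sigma)$ open, so that every chain contains an open hyperedge. Then there is a function $x$ with values in $\{0,1,-1\}$, nonzero on at most $k_\sigma$ vertices, such that $x(w)=1$ and $x(f)=0$ for every hyperedge $f\ne w$ of $\mathcal H$ that is not open.*

*Proof.* Mark the vertex of $w$ whose address is the first letter of $\alpha_\sigma$. Whenever a marked vertex with an address of length $\ell<2D_\sigma$ is the parent of a non-open hyperedge $f$, mark the vertex of $f$ whose address is the prefix of $\alpha_\sigma$ of length $\ell+1$. At most $k_\sigma$ vertices are marked. Give a marked vertex the value $(-1)^{\ell-1}$, where $\ell$ is the length of its address, and give all other vertices the value $0$. Then $x(w)=1$.

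Let $f\ne w$ be a non-open hyperedge that contains a marked vertex. Then its parent is marked. If the parent's address had length $2D_\sigma$, then $f$ would end a chain with no open hyperedge. So $f$ contains exactly two marked vertices, and their values cancel. ∎

### A.4 Evaluating the sums

We work in rounds $\ell=0,1,\dots,\lceil\log J\rceil$. A *task* of round $\ell$ is a sum of the form (3) over the zones that are still *live*, where zone $\sigma$ now has $j_\sigma-\ell k_\sigma\ge j_\sigma/2$ coordinates. Its *size* is the number of entries of its value. Such a sum over arrays with further indices is the same as a collection of tasks, and we pass freely between these two views.

Every set $T$ in zone $\sigma$ has at least $j_\sigma/4$ elements. So the total size of the arrays $h_T$ of that zone, relative to the size of the task, is at most
$$2^{j_\sigma}\rho^{j_\sigma/4}=4^{-j_\sigma}.\tag{4}$$

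Each round reduces its tasks to tasks of the next round. We will check that the tasks of round $\ell$ have total size at most $2^{-\ell}N^2$.

**Step 1: remove short zones.** Evaluate directly the part of the sum that belongs to each zone with $(\ell+1)k_\sigma>j_\sigma/2$. These zones cease to be live. In the last round, do this for all zones. Stop if no zone remains live.

To evaluate zone $\sigma$, use the Hermite normal form to write $A=U\binom{A_0}{0}$, with $U$ invertible over the integers and $A_0$ square. For each $h_T$, apply $A_0$ along $T$ and $U^{-1}$ along $B_\sigma\setminus T$. Add the results into one uncompressed array, identifying $[m']$ with the first $m'$ elements of $[m]$. Then apply $U$ along every coordinate of $B_\sigma$. This gives $\sum_TA_Th_T$, and by (4) it costs $O(j_\sigma)$ operations per entry.

Since $k_\sigma=O(\sqrt{j_\sigma})$, a zone removed before the last round has $j_\sigma=O((\ell+1)^2)$. The step therefore costs $O((\ell+1)^2)$ per entry, or $O(J)$ per entry in the last round.

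**Step 2: arrange the tasks.** A *choice* selects a sequence of $k_\sigma$ distinct coordinates in each live zone $\sigma$. List all choices, repeating the list a constant number of times if the Fact requires it. Let $W$ be the length of the list. Then $W\le2^{\mathrm{polylog}\,J}$.

Combine $m^L$ tasks into a *bundle*, an array with one additional *spare* coordinate for each hyperedge of $\mathcal H$. Arrange the bundles in grids indexed by a choice $i\in[W]$ and a hyperedge $w$, padding with zero tasks. We take $N_0$ large enough that $N_0^2\ge8JWLm^L$ in every round, which is compatible with $N_0=2^{O(J)}$. The padding then has size at most $N^2/(8J)\le2^{-\ell}N^2/4$.

In bundle $(i,w)$, match the hyperedges of $R(w,\sigma)$, taken in a fixed order, with the first coordinates that $i$ selects in zone $\sigma$. For a set $T$ in this zone, call a hyperedge *open* if its matched coordinate is in $T$. Say that $T$ is *blocked* in $(i,w)$ if some chain has no open hyperedge.

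The set $T$ omits at most a fraction $2\eta$ of its zone. So, for fixed $w$ and $T$, the fraction of choices for which $T$ is blocked is at most
$$48^{2D_\sigma}(2\eta)^{D_\sigma+1}\le\gamma.$$

**Step 3: eliminate blocked sets.** Fix a grid and a hyperedge $w$. Identify the $W$ bundles $(i,w)$ with the left vertices of the expander, and write $h_T^i$ for their arrays.

For each $T$, let $F$ be the set of those $i$ for which $T$ is blocked. Repeatedly remove from $F$ a vertex adjacent to a unique neighbor of what remains, and reverse the order of removal. In the resulting order, each $i\in F$ is joined by exactly one edge to some right vertex that is not adjacent to any earlier element.

By substitution in this order, we find arrays $c_T^y$, one for each right vertex $y$, such that
$$\sum_{y\sim i}c_T^y=h_T^i\qquad\text{for all }i\in F,$$
where the sum runs over the edges at $i$. Unused right vertices get the zero array. Now replace $h_T^i$ by $h_T^i-\sum_{y\sim i}c_T^y$ for every $i\in[W]$. All this takes $O(W)$ additions and subtractions of arrays compressed along $T$.

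After this, all blocked sets have zero arrays. The old value of a bundle is its new value plus the values of $d$ of the bundles $\sum_TA_Tc_T^y$. There are at most $W/8$ of the latter. We expand their arrays along $k_\sigma$ fixed coordinates of each zone, wherever these are compressed, and remove those coordinates from the zone. They become tasks of the next round.

**Step 4: use the hypergraph.** Fix a grid and a choice $i$. In bundle $(i,w)$, exchange each matched coordinate with the spare coordinate of its hyperedge. The regions of $w$ are disjoint, so these transpositions are disjoint. They only rename entries, and we undo them at the end.

Let $v_{w,T}$ be the renamed term $A_Th_T$ of this bundle, for an unblocked set $T$. We hold it in a form that is compressed along the unselected coordinates of $T$ and along the spare coordinate of every open hyperedge. Let $x_{w,T}$ be the function of Lemma 15. For each vertex $y$ and hyperedge $f$, define
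$$c_y=\sum_{w,T}x_{w,T}(y)\,v_{w,T},\qquad e_f=\sum_{w\ne f}\sum_Tx_{w,T}(f)\,v_{w,T}.$$
Since $x_{f,T}(f)=1$, the renamed value of bundle $(i,f)$ is
$$\sum_Tv_{f,T}=\sum_{y\in f}c_y-e_f.\tag{5}$$

The hyperedge $f$ is open in every nonzero term of $e_f$. Hence $e_f$ is obtained by expanding the spare coordinate of $f$ in an array $e'_f$, whose size is $\rho$ times that of a bundle.

Both $c_y$ and $e'_f$ are collections of tasks of the next round, whose zones consist of the unselected coordinates. To get their data, take each term and expand its compressed coordinates outside the new zones, except for the spare coordinate of $f$ in the case of $e'_f$. Then add the terms that are compressed along the same set. Each such set still omits at most $\eta j_\sigma$ coordinates of its zone.

A term of zone $\sigma$ is used at most $2k_\sigma$ times. Each use expands at most $k_\sigma\le j_\sigma$ coordinates and leaves at least $j_\sigma/4$ compressed. As in (4), this costs $\sum_\sigma O(j_\sigma^24^{-j_\sigma})=O(1)$ operations per entry.

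**Total.** By (4), Step 3 also costs $O(1)$ per entry. So does recovering the values from those of the next round, by (5) and Step 3.

The new tasks come from the right vertices of the expander, the vertices of $\mathcal H$, and the arrays $e'_f$. Allowing for the padding, their total size is at most
$$\Big(\frac18+\frac18+\rho\Big)\cdot\frac54\cdot2^{-\ell}N^2\le2^{-\ell-1}N^2.$$
The number of operations over all rounds is therefore
$$O\Big(N^2\sum_{\ell\ge0}(\ell+1)^22^{-\ell}+N^2J\,2^{-\lceil\log J\rceil}\Big)=O(N^2).$$

No step depends on the values of the matrix entries. All the index sets, graphs and coefficients can be computed in time $2^{O(J)}=n^{O(1)}$. This gives the straight-line program of Lemma 6. ∎
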